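\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\alg}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\sw}[1]{_{(#1)}}

\begin{document}

\title[The modular element]{The modular element of a Noetherian AS-Gorenstein Hopf algebra}
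\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T05; 16E65.}

\begin{abstract}
The formula of Brown and Zhang for the fourth power of the antipode of a Noetherian AS-Gorenstein Hopf algebra contains an undetermined inner automorphism. We show that it is conjugation by a canonical group-like element, answering a question of Brown. When the Hopf algebra is finite over a central Hopf subalgebra, we compute this element from the integral on a co-Frobenius Hopf subalgebra of the finite dual. We deduce that Noetherian AS-Gorenstein Hopf algebras are locally affine.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Noetherian Hopf algebra $H$ over a field $\ku$ is \emph{AS-Gorenstein} if, on both sides, it has finite injective dimension $d$ and $\Ext^i_H(\ku,H)$ is zero for $i\neq d$ and one-dimensional for $i=d$. The line $\Ext^d_H(\ku,H)$ is the homological integral of \cite{lwz}; the right action of $H$ on it is given by a character $\pi$. Affine Noetherian PI Hopf algebras are AS-Gorenstein \cite{wz}. So are the Noetherian enveloping algebras, group algebras and quantum groups treated in \cite{bz}. Whether all Noetherian Hopf algebras have this property is a question of Brown and Goodearl, surveyed in \cite{brown-report}.

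\medbreak
When $\dim H<\infty$, Radford \cite{radford} expressed the fourth power of the antipode in terms of $\pi$ and of a distinguished group-like element of $H$. His formula was extended to finite tensor categories in \cite{eno} and to co-Frobenius Hopf algebras in \cite{bbt}. For Noetherian AS-Gorenstein $H$, Brown and Zhang \cite[Corollary 4.6]{bz} proved that
\begin{align}\label{eq:bz}
\Ss^4(h)&=\gamma\big(\pi^{-1}(h\sw1)\,h\sw2\,\pi(h\sw3)\big), & h&\in H,
\end{align}
for \emph{some} inner automorphism $\gamma$. Their argument compares two rigid dualizing complexes and gives no information on the unit that implements $\gamma$. Brown asked what $\gamma$ is, and suggested that the finite dual $H^\circ$ might be part of the answer \cite[Question G]{brown}. We have not found an answer in the literature.

\medbreak
This paper answers the question. In a special case, we also describe the answer through a construction of Andruskiewitsch, Natale and Torrecillas \cite{ant}. Suppose that $H$ is a finite module over a central Hopf subalgebra $A=\Oc(G)$, and let $H_\kappa$ be its fibre at $\kappa\in G$. For each subgroup $\varGamma\leq G$ they show that
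\[
\alg(\varGamma)=\bigoplus_{\kappa\in\varGamma}H_\kappa^*
\]
is a co-Frobenius Hopf subalgebra of $H^\circ$. Its integral comes from a left integral $\Lambda$ of the finite-dimensional Hopf algebra $H_\varepsilon$. Its modular character amounts to a family of elements $g_\kappa\in H_\kappa$, characterized by
\begin{align}\label{eq:fibres}
\Lambda\sw2\ot\Lambda\sw1&=\Lambda\sw1\ot\Ss^2(\Lambda\sw2)\,g_\kappa
&\text{in }& H_{\kappa^{-1}}\ot H_\kappa .
\end{align}

The $g_\kappa$ are defined one point at a time, so they need not obviously come from $H$. Moreover a general $H$ has no such fibres. One can read \eqref{eq:fibres} as a comparison between the invariants of $H_\kappa\ot H_{\kappa^{-1}}$ and those of the reversed product. Our general construction makes a similar comparison, with arbitrary modules in place of the two fibres and $\Ext^d_H(\ku,-)$ in place of the invariants. The outcome is as follows.

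\begin{theorem}\label{thm:main}
A Noetherian AS-Gorenstein Hopf algebra $H$ has a canonical group-like element $g$, its \emph{modular element}, and the following hold.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:formula} The automorphism $\gamma$ in \eqref{eq:bz} is conjugation by $g$:
\begin{align}\label{eq:radford}
\Ss^4(h)&=g\,\big(\pi^{-1}(h\sw1)\,h\sw2\,\pi(h\sw3)\big)\,g^{-1}, & h&\in H.
\end{align}

\item Every Hopf algebra automorphism of $H$ fixes $g$. In particular, $g$ commutes with all group-like elements.

\medbreak
\item\label{item:affine} $H$ is locally affine. Thus $H$ is affine as soon as it is finitely generated as a Hopf algebra.
\end{enumerate}

\medbreak
Assume in addition that $\ku$ is algebraically closed of characteristic $0$ and that $H$ is a finite module over a central Hopf subalgebra $\Oc(G)$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)},resume]
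\item\label{item:dual} The image of $g$ in $H_\kappa$ is $(\det\Ad\kappa)^{-1}g_\kappa$ for every $\kappa\in G$, and this determines $g$.

\medbreak
\item\label{item:order} The order of $\Ss$ divides $4\dim H_\varepsilon$.
\end{enumerate}
\end{theorem}

The five items are Theorem \ref{thm:modular}, Corollaries \ref{coro:canonical} and \ref{coro:affine}, Theorem \ref{thm:fibres} and Corollary \ref{coro:order}, in this order. The proofs rest on an explicit isomorphism of bar complexes that moves the first factor of a tensor product to the last place. Moving two factors at once is the same as moving them one after the other, and this forces $g$ to be group-like. We use neither dualizing complexes nor \eqref{eq:bz}, and the first three items hold for a larger class of Hopf algebras, see Definition \ref{def:integral}.

Item \ref{item:affine} bears on the question of Wu and Zhang, whether Noetherian Hopf algebras are affine \cite{wz}. The answer is known to be positive for PI Hopf algebras and in finite Gelfand--Kirillov dimension \cite{htwz}, and the question has been reduced to the Hopf coradical in \cite{jz}. Our statement assumes nothing about growth or about the coradical. It does not settle that question, because we do not prove finite generation as a Hopf algebra. Item \ref{item:order} answers \cite[Question H]{brown} only for the class of Hopf algebras to which it applies.

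Section \ref{sec:prelim} fixes the homological setting and recalls what we need from \cite{ant}. The modular element is constructed in Section \ref{sec:modular} and computed through the finite dual in Section \ref{sec:central}. Section \ref{sec:examples} contains examples and two questions.

\subsection*{Notations}
Modules are left modules, tensor products of modules carry the diagonal action, and $\fl$ is the flip of two tensor factors. We write $\Delta(h)=h\sw1\ot h\sw2$ and $H^+=\ker\varepsilon$. Characters are multiplied by convolution, so that $\pi^{-1}=\pi\Ss$. An algebra is \emph{affine} if it is finitely generated. A Hopf algebra is \emph{locally affine} if each finite subset lies in an affine Hopf subalgebra. Antipodes are assumed to be bijective; this is automatic for Noetherian AS-Gorenstein Hopf algebras \cite{lowy}, and indeed for all Noetherian ones \cite{sciandra}.

\section{Preliminaries}\label{sec:prelim}

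Our general reference on Hopf algebras is \cite{rad-book}.

\subsection{Homological integrals}

\begin{definition}\label{def:integral}
A Hopf algebra $H$ \emph{has an integral in degree $d$} if the trivial module $\ku$ has a resolution by finitely generated projective modules and $\dim\Ext^d_H(\ku,H)=1$.
\end{definition}

Noetherian AS-Gorenstein Hopf algebras satisfy this definition. Let $H$ have an integral in degree $d$, and put
\[
F=\Ext^d_H(\ku,-).
\]
This functor is $\ku$-linear, and it commutes with direct sums by the first condition. Fix $0\neq\lambda\in F(H)$. Right multiplication by $a\in H$ is a module endomorphism of $H$, so it acts on $F(H)$ by a scalar $\pi(a)$. This defines the character $\pi$.

Given a module $M$ and $m\in M$, let $\varphi_m:H\to M$ be the map $h\mapsto hm$, and set
\[
[m]\coloneqq F(\varphi_m)(\lambda)\in F(M).
\]
The symbol $[m]$ is linear in $m$. If $\phi$ is a morphism of modules and $a\in H$, then
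\begin{align}\label{eq:symbols}
F(\phi)[m]&=[\phi(m)], & [am]&=\pi(a)[m].
\end{align}
The second equality holds because $\varphi_{am}$ is right multiplication by $a$ followed by $\varphi_m$.

\begin{lemma}\label{lemma:free}
Let $X$ be a module with $\ku$-basis $(x_j)$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item The modules $X\ot H$ and $H\ot X$ are free, with bases $(x_j\ot1)$ and $(1\ot x_j)$.

\item The maps $X\to F(X\ot H)$, $x\mapsto[x\ot1]$, and $X\to F(H\ot X)$, $x\mapsto[1\ot x]$, are bijective.

\item For $a\in H$ and $x\in X$,
\begin{align}
\label{eq:left}[x\ot a]&=\pi(a\sw2)\,[\Ss^{-1}(a\sw1)x\ot1],\\
\label{eq:right}[a\ot x]&=\pi(a\sw1)\,[1\ot\Ss(a\sw2)x].
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The linear map $a\ot x\mapsto a\cdot(x\ot1)=a\sw1x\ot a\sw2$ has the inverse $x\ot a\mapsto a\sw2\ot\Ss^{-1}(a\sw1)x$. Likewise $a\ot x\mapsto a\cdot(1\ot x)$ has the inverse $a\ot x\mapsto a\sw1\ot\Ss(a\sw2)x$. This proves (i), and (ii) follows since $F$ commutes with direct sums. For (iii), apply \eqref{eq:symbols} to the equalities
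\begin{align*}
x\ot a&=a\sw2\cdot\big(\Ss^{-1}(a\sw1)x\ot1\big), &
a\ot x&=a\sw1\cdot\big(1\ot\Ss(a\sw2)x\big). \qedhere
\end{align*}
\end{proof}

\subsection{The bar complex}
For any Hopf algebra $H$, the spaces $\Ext^n_H(\ku,M)$ form the cohomology of the complex $C^n(M)=\Hom_\ku(H^{\ot n},M)$. Its differential is $\sum_{i=0}^{n+1}(-1)^i\partial_i$, where
\begin{align*}
(\partial_0f)(a\ot t)&=a\cdot f(t), & (\partial_{n+1}f)(t\ot a)&=f(t)\,\varepsilon(a),
& a\in H,\ t&\in H^{\ot n}.
\end{align*}
For $1\le i\le n$, the face $\partial_i$ is precomposition with the map that multiplies the factors $i$ and $i+1$.

We regard $H^{\ot n}$ as a coalgebra and write $t\mapsto\bar t$ for the multiplication $H^{\ot n}\to H$, which is a coalgebra map. If $A$ is a Hopf subalgebra of $H$, then restriction of cochains to $A^{\ot n}$ induces the usual map
\[
\res:\Ext^n_H(\ku,M)\to\Ext^n_A(\ku,M).
\]

\subsection{Fibres over a central Hopf subalgebra}\label{subsec:fibres}
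Here $\ku$ is algebraically closed of characteristic $0$. Let $H$ be a Noetherian Hopf algebra that is a finite module over a central Hopf subalgebra $A$. We recall some facts from \cite[Sections 3 and 4]{ant}.

The algebra $A$ is affine, hence it is the coordinate ring of the smooth algebraic group $G=\Alg(A,\ku)$. For $\kappa\in G$ let $p_\kappa$ be the projection of $H$ onto the finite-dimensional algebra
\[
H_\kappa=H/H\ker\kappa .
\]
The comultiplication induces algebra maps $H_{\kappa\kappa'}\to H_\kappa\ot H_{\kappa'}$, and $H_\varepsilon$ is a quotient Hopf algebra of $H$. By \cite[Theorem 3.3]{schneider}, $H$ is faithfully flat over $A$; consequently
\begin{align}\label{eq:coinv}
A=\{h\in H: h\sw1\ot p_\varepsilon(h\sw2)=h\ot1\}.
\end{align}
Being flat and finitely generated, $H$ is a projective $A$-module. As $A$ is reduced, we get
\begin{align}\label{eq:separate}
\bigcap_{\kappa\in G}\ker p_\kappa=0 .
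\end{align}

Identify $H_\kappa^*$ with a subcoalgebra of $H^\circ$ by means of $p_\kappa$. For $\varGamma\le G$, the sum $\alg(\varGamma)=\bigoplus_{\kappa\in\varGamma}H_\kappa^*$ is a Hopf subalgebra of $H^\circ$ and a $\varGamma$-graded algebra. Choose $\Lambda\in H$ such that $p_\varepsilon(\Lambda)$ is a non-zero left integral of $H_\varepsilon$. The functional
\begin{align}\label{eq:integral}
\textstyle\int:\alg(\varGamma)&\to\ku, & \textstyle\int\big(\sum_\kappa f_\kappa\big)&=f_\varepsilon(\Lambda), & f_\kappa&\in H_\kappa^*,
\end{align}
is a non-zero integral on $\alg(\varGamma)$, since each $H_\kappa^*$ is a subcoalgebra.

\section{The modular element}\label{sec:modular}

\subsection{Rotation of cochains}
Let $H$ be any Hopf algebra. Given a module $X$, let $X'$ be the same vector space with $a\in H$ acting as $\Ss^2(a)$. Since $\Ss^2$ is a Hopf algebra map, $(X\ot Y)'=X'\ot Y'$. An expression $ax$, with $x\in X$, always refers to the original action.

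For modules $X$ and $N$ we define $\rho_{X,N}:C^n(X\ot N)\to C^n(N\ot X')$ by
\begin{align}\label{eq:rho}
(\rho_{X,N}f)(t)=\fl\Big(\big(\Ss^2(\bar t\sw3)\Ss(\bar t\sw1)\ot1\big)\,f(t\sw2)\Big).
\end{align}
Here $H\ot H$ acts on $X\ot N$ factor by factor. In degree $0$, the map $\rho_{X,N}$ is the flip.

Formula \eqref{eq:rho} is built from known ingredients. It results from the two ways of rewriting Hochschild cohomology as $\Ext_H(\ku,-)$, cf.\ \cite{gk,bz}. The coadjoint coaction on the bar resolution, which appears in it, is used in \cite{bichon}. Cyclic symmetries of this kind also underlie Hopf-cyclic cohomology \cite{hkrs}. We check directly what we need.

\begin{lemma}\label{lemma:rho}
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:chain} $\rho_{X,N}$ is an isomorphism of complexes, natural in $X$ and $N$.

\medbreak
\item\label{item:mult} $\rho_{X\ot Y,\,N}=\rho_{Y,\,N\ot X'}\circ\rho_{X,\,Y\ot N}$.

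\medbreak
\item\label{item:res} $\rho$ commutes with restriction to a Hopf subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Naturality and \ref{item:res} can be read off from \eqref{eq:rho}. We shall use the identities
\begin{align}\label{eq:antipode}
\Ss^2(a\sw2)\Ss(a\sw1)&=\varepsilon(a)1=\Ss(a\sw2)\Ss^2(a\sw1), & a&\in H,
\end{align}
which are obtained by applying $\Ss$ to the antipode axioms.

\medbreak
\ref{item:chain}: We show that $\rho$ commutes with each face. An inner face is precomposition with a coalgebra map that preserves $t\mapsto\bar t$, so it commutes with $\rho$. For the last face, \eqref{eq:antipode} gives
\begin{align*}
(\rho\,\partial_{n+1}f)(t\ot a)
&=\fl\Big(\big(\Ss^2(\bar t\sw3)\Ss^2(a\sw2)\Ss(a\sw1)\Ss(\bar t\sw1)\ot1\big)f(t\sw2)\Big)\\
&=(\rho f)(t)\,\varepsilon(a).
\end{align*}
For the first face,
\begin{align*}
(\rho\,\partial_0f)(a\ot t)
&=\fl\Big(\big(\Ss^2(a\sw4)\Ss^2(\bar t\sw3)\Ss(\bar t\sw1)\Ss(a\sw1)a\sw2\ot a\sw3\big)f(t\sw2)\Big)\\
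&=\fl\Big(\big(\Ss^2(a\sw2)\Ss^2(\bar t\sw3)\Ss(\bar t\sw1)\ot a\sw1\big)f(t\sw2)\Big).
\end{align*}
The last expression is $a\cdot(\rho f)(t)$, computed in $N\ot X'$. Thus $\rho$ is a chain map. By \eqref{eq:antipode} and the antipode axioms, its inverse sends $f'$ to the cochain
\[
t\longmapsto\big(\bar t\sw1\Ss(\bar t\sw3)\ot1\big)\,\fl\big(f'(t\sw2)\big).
\]

\medbreak
\ref{item:mult}: Both sides send $f\in C^n(X\ot Y\ot N)$ to the cochain whose value at $t$ is
\[
\big(\Ss^2(\bar t\sw4)\Ss(\bar t\sw2)\ot\Ss^2(\bar t\sw5)\Ss(\bar t\sw1)\ot1\big)\,f(t\sw3),
\]
with the factor $N$ moved to the first place. For the right-hand side this is \eqref{eq:rho} applied twice. For the left-hand side it holds because $\Ss^2$ preserves the comultiplication while $\Ss$ reverses it.
\end{proof}

We also denote by $\rho_{X,N}$, or just by $\rho$, the induced isomorphism in cohomology.

\subsection{Radford's formula}
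For the remainder of this section $H$ has an integral in degree $d$.

\begin{theorem}\label{thm:modular}
There is a unique $g\in H$ such that
\begin{align}\label{eq:modular}
\rho_{X,N}[x\ot n]=[n\ot gx]
\end{align}
for all modules $X$, $N$ and all $x\in X$, $n\in N$. This element is group-like and satisfies \eqref{eq:radford}.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:free}, applied to the module $H'$, there is exactly one $g\in H$ with
\[
\rho_{H,H}[1\ot1]=[1\ot g]\quad\text{in } F(H\ot H').
\]
Apply the naturality of $\rho$ to $\varphi_x:H\to X$ and $\varphi_n:H\to N$. The map $\varphi_x\ot\varphi_n$ sends $1\ot1$ to $x\ot n$, and $\varphi_n\ot\varphi_x:H\ot H'\to N\ot X'$ sends $1\ot g$ to $n\ot gx$. So \eqref{eq:modular} follows from \eqref{eq:symbols}. Since $[1\ot1]\neq0$ and $\rho$ is injective, $g\ne0$.

\medbreak
Next we show that $g$ is group-like. By \eqref{eq:modular}, used once on the left and twice on the right, the two sides of Lemma \ref{lemma:rho} \ref{item:mult} send $[x\ot y\ot n]$ to the two sides of
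\[
[n\ot g\sw1x\ot g\sw2y]=[n\ot gx\ot gy].
\]
Take $X=Y=N=H$ and $x=y=n=1$. Lemma \ref{lemma:free}, for the module $(H\ot H)'$, yields $\Delta(g)=g\ot g$.

\medbreak
Finally let $a\in H$. We compute $\rho_{H,H}[1\ot a]$ in two ways. By \eqref{eq:left} and \eqref{eq:modular},
\[
\rho[1\ot a]=\pi(a\sw2)\,\rho[\Ss^{-1}(a\sw1)\ot1]=[1\ot g\,\Ss^{-1}(a\sw1)\pi(a\sw2)].
\]
By \eqref{eq:modular}, and \eqref{eq:right} for the module $H'$,
\[
\rho[1\ot a]=[a\ot g]=[1\ot\pi(a\sw1)\Ss^3(a\sw2)\,g].
\]
Hence $\pi(a\sw1)\Ss^3(a\sw2)\,g=g\,\Ss^{-1}(a\sw1)\pi(a\sw2)$. For $a=\Ss(h)$ this reads
\[
\Ss^4(h\sw1)\,\pi^{-1}(h\sw2)=g\,\pi^{-1}(h\sw1)\,h\sw2\,g^{-1}.
\]
Convolving both sides with $\pi$ on the right, we obtain \eqref{eq:radford}.
\end{proof}

We call $g$ the \emph{modular element} of $H$. It does not depend on $\lambda$, because rescaling $\lambda$ rescales all the symbols $[m]$ by the same factor. Let us write
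\[
\tau(h)=\pi^{-1}(h\sw1)\,h\sw2\,\pi(h\sw3).
\]
This is an algebra automorphism that fixes the group-like elements and maps every subcoalgebra onto itself. Formula \eqref{eq:radford} says that $\Ss^4(h)=g\tau(h)g^{-1}$.

\begin{coro}\label{coro:canonical}
The modular element is fixed by every Hopf algebra automorphism of $H$, and it commutes with every group-like element.
\end{coro}

\begin{proof}
An isomorphism of Hopf algebras transports the modules, the bar complex and the maps \eqref{eq:rho}, and it sends $\lambda$ to a non-zero integral. It therefore preserves the condition \eqref{eq:modular}, which characterizes $g$. Conjugation by a group-like element is a Hopf algebra automorphism.
\end{proof}

\begin{remark}
Let $\ku_\pi$ be the one-dimensional module afforded by $\pi$. By \eqref{eq:radford}, the action of $g$ is a natural isomorphism $\ku_{\pi^{-1}}\ot X\ot\ku_\pi\to X''$. It is monoidal because $g$ is group-like. This is the analogue of the isomorphism obtained in \cite{eno} for finite tensor categories.
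\end{remark}

\subsection{Finite generation}

\begin{coro}\label{coro:affine}
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item $\Ss^4(C)=gCg^{-1}$ for every subcoalgebra $C$ of $H$.

\medbreak
\item $H$ is locally affine. In particular, it is affine if and only if it is finitely generated as a Hopf algebra.

\medbreak
\item\label{item:flat} If $H$ is Noetherian and faithfully flat over its affine Hopf subalgebras, then $H$ is affine.
\end{enumerate}
\end{coro}

\begin{proof}
(i) holds because $\tau(C)=C$.

(ii): A finite subset of $H$ lies in a finite-dimensional subcoalgebra $C$. Let $K$ be the subalgebra generated by $g^{\pm1}$ and by $\Ss^i(C)$, $0\le i\le3$. It is an affine subbialgebra. By (i), it contains $\Ss^4(C)=gCg^{-1}$ and $\Ss^{-1}(C)=g^{-1}\Ss^3(C)g$. Therefore $\Ss(K)=K$, and $K$ is a Hopf subalgebra.

(iii): We follow the criterion of \cite{gz}. By (ii) and the Noetherian condition, $H^+=HK^+$ for some affine Hopf subalgebra $K$. The map
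\begin{align*}
H\ot_KH&\to(H/HK^+)\ot H, & x\ot y&\mapsto\overline{x\sw1}\ot x\sw2y,
\end{align*}
has the inverse $\overline x\ot y\mapsto x\sw1\ot\Ss(x\sw2)y$. Since $H/HK^+=\ku$, the multiplication $H\ot_KH\to H$ is bijective. Hence $h\ot1=1\ot h$ in $H\ot_KH$ for all $h\in H$, and faithful flatness gives $H=K$.
\end{proof}

\section{Hopf algebras finite over a central Hopf subalgebra}\label{sec:central}

Throughout this section $\ku$, $H$, $A$ and $G$ are as in \S\ref{subsec:fibres}, and $d=\dim G$. Let $\delta\in A$ be the group-like element given by $\kappa(\delta)=\det\Ad\kappa$. Here the Lie algebra $\mathfrak g$ of $G$ is the space of $\varepsilon$-derivations $A\to\ku$, and $(\Ad\kappa)\xi=\kappa*\xi*\kappa^{-1}$.

\subsection{The integrals of $A$ and of $H$}
Since $G$ is smooth, $\Ext^i_A(\ku,A)$ vanishes for $i\ne d$ and is one-dimensional for $i=d$. Thus $A$ has an integral in degree $d$, and its character is $\varepsilon$ because $A$ is commutative. We write $F_A$, $[\,\cdot\,]_A$, $\rho^A$ and $g_A$ for the objects attached to $A$.

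If $M$ is a flat $A$-module, then $\Ext^i_A(\ku,M)=\Ext^i_A(\ku,A)\ot_AM$. This vanishes for $i\neq d$, and $m\mapsto[m]_A$ induces an isomorphism
\begin{align}\label{eq:flat}
M/A^+M\simeq F_A(M).
\end{align}

\begin{lemma}\label{lemma:group}
$g_A=\delta^{-1}$.
\end{lemma}

\begin{proof}
The algebra $\Ext_A^{\bullet}(\ku,\ku)$ is the exterior algebra of $\mathfrak g$, so $F_A(\ku)=\bigwedge^d\mathfrak g$. As $\Ext^{d+1}_A(\ku,-)=0$, the map $F_A(A)\to F_A(\ku)$ is onto. Hence $[1]_A$ spans $F_A(\ku)$.

Let $\kappa\in G$, and let $X$ and $N$ be the one-dimensional modules afforded by $\kappa$ and $\kappa^{-1}$. Then $X\ot N=\ku=N\ot X'$. By \eqref{eq:modular}, $\rho^A_{X,N}$ acts on $F_A(\ku)$ as the scalar $\kappa(g_A)$.

By \eqref{eq:rho}, $\rho^A_{X,N}$ is also the map induced by the automorphism
\[
a\mapsto\kappa^{-1}(a\sw1)\,a\sw2\,\kappa(a\sw3)
\]
of the augmented algebra $A$. It is therefore an algebra automorphism of $\Ext_A^{\bullet}(\ku,\ku)$, and it acts on $\mathfrak g$ as $\Ad\kappa^{-1}$. Thus $\kappa(g_A)=(\det\Ad\kappa)^{-1}$ for every $\kappa$, and the claim follows since $A$ is reduced.
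\end{proof}

\begin{lemma}\label{lemma:restriction}
$H$ has an integral in degree $d$, and $\Ext^i_H(\ku,H)=0$ for $i\neq d$. For a suitable choice of $\lambda$,
\begin{align}\label{eq:res}
\res[m]=[\Lambda m]_A
\end{align}
for every $H$-module $M$ and every $m\in M$. The character $\pi$ factors through $H_\varepsilon$.
\end{lemma}

\begin{proof}
Let $J^\bullet$ be an injective resolution of the module $H$. As $H$ is flat over $A$, it is also an injective resolution of $H$ as an $A$-module. Consider the complex
\[
I^\bullet=\Hom_A(\ku,J^\bullet)=\Hom_H(H_\varepsilon,J^\bullet)
\]
of injective $H_\varepsilon$-modules. By \eqref{eq:flat} its cohomology is concentrated in degree $d$, where it equals $H_\varepsilon$. This is an identification of left modules: since $A$ is central, the action of $h\in H$ on $J^\bullet$ is an $A$-linear chain map that lifts left multiplication by $h$.

The algebra $H_\varepsilon$ is self-injective. So $I^\bullet$ is a bounded below complex of injective modules with injective cohomology, and it is the direct sum of its cohomology and a contractible complex. Now apply $\Hom_{H_\varepsilon}(\ku,-)$, noting that $\Hom_{H_\varepsilon}(\ku,I^\bullet)=\Hom_H(\ku,J^\bullet)$. We find that $\Ext^i_H(\ku,H)=0$ for $i\ne d$, and that $\res$ identifies $F(H)$ with the line of left integrals in $H_\varepsilon\simeq F_A(H)$.

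Choose $\lambda$ with $\res\lambda=[\Lambda]_A$. Then \eqref{eq:res} follows from the naturality of $\res$ with respect to $\varphi_m$. For $M=H$ it gives $\pi(a)\,p_\varepsilon(\Lambda)=p_\varepsilon(\Lambda a)$, whence the last claim.
\end{proof}

\subsection{The modular element and the finite dual}

\begin{theorem}\label{thm:fibres}
Let $g$ be the modular element of $H$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:unique} For each $\kappa\in G$ exactly one $g_\kappa\in H_\kappa$ satisfies \eqref{eq:fibres}, namely $g_\kappa=p_\kappa(\delta g)$. The family $(g_\kappa)_{\kappa\in G}$ determines $g$.

\medbreak
\item\label{item:nakayama} Let $\varGamma\le G$. For $f\in\alg(\varGamma)$ define $\nu(f)\in\alg(\varGamma)$ by $\nu(f)(h)=f\big(\Ss^2(h)\,\delta g\big)$. Then
\begin{align*}
\textstyle\int(ff')&=\textstyle\int\big(f'\,\nu(f)\big), & f,f'&\in\alg(\varGamma).
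\end{align*}
\end{enumerate}
\end{theorem}

Thus $\nu$ is the Nakayama automorphism of the co-Frobenius Hopf algebra $\alg(\varGamma)$, and the modular character $f\mapsto\nu(f)(1)$ is evaluation at $\delta g$.

\begin{proof}
\ref{item:unique}: Take $X=H_\kappa$ and $N=H$, and put $M=H\ot X'$. An element $a\in A$ acts on $M$ as $a\sw1\kappa(a\sw2)\ot1$. The automorphism $a\mapsto a\sw1\kappa(a\sw2)$ of $A$ maps $A^+$ onto the kernel of the character $\kappa^{-1}$. Hence
\[
M/A^+M=H_{\kappa^{-1}}\ot H_\kappa .
\]
By Lemma \ref{lemma:free}, $M$ is free over $H$ on the elements $1\ot x_j$, where $(x_j)$ is a basis of $H_\kappa$. This has two consequences. First, $M$ is flat over $A$, so that \eqref{eq:flat} applies to it. Second, $M/A^+M$ is free over $H_\varepsilon$ on the same elements, so the map
\begin{align*}
H_\kappa&\to H_{\kappa^{-1}}\ot H_\kappa, & x&\mapsto\Lambda\cdot(1\ot x)=\Lambda\sw1\ot\Ss^2(\Lambda\sw2)\,x,
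\end{align*}
is injective. Thus \eqref{eq:fibres} has at most one solution.

We now restrict the equality $\rho_{X,N}[1\ot1]=[1\ot p_\kappa(g)]$ to $A$. By \eqref{eq:res}, the right-hand side becomes
\[
[\Lambda\sw1\ot p_\kappa(\Ss^2(\Lambda\sw2)\,g)]_A .
\]
By Lemma \ref{lemma:rho} \ref{item:res} and \eqref{eq:res}, the left-hand side becomes $\rho^A[p_\kappa(\Lambda\sw1)\ot\Lambda\sw2]_A$. Theorem \ref{thm:modular} for $A$ and Lemma \ref{lemma:group} show that this equals
\[
[\Lambda\sw2\ot p_\kappa(\delta^{-1}\Lambda\sw1)]_A .
\]
Comparing the two by means of \eqref{eq:flat}, and recalling that $\delta$ is central, we see that $p_\kappa(\delta g)$ solves \eqref{eq:fibres}. The last assertion follows from \eqref{eq:separate}.

\medbreak
\ref{item:nakayama}: Since $\Ss^2$ is the identity on $A$, the map $\nu$ preserves each $H_\kappa^*$. We may assume that $f\in H_\kappa^*$ and $f'\in H_{\kappa'}^*$. By \eqref{eq:integral} and the grading, both sides vanish unless $\kappa'=\kappa^{-1}$. In that case the claim is obtained by applying $f'\ot f$ to \eqref{eq:fibres}.
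\end{proof}

\subsection{The order of the antipode}
For $\kappa=\varepsilon$, equation \eqref{eq:fibres} is Radford's characterization of the distinguished group-like element of $H_\varepsilon$, see \cite[Chapter 10]{rad-book}. Some authors give that name to its inverse.

\begin{coro}\label{coro:order}
The distinguished group-like element of $H_\varepsilon$ lifts to a group-like element of $H$. If $n=\dim H_\varepsilon$, then $\Ss^{4n}=\id_H$.
\end{coro}

\begin{proof}
As $p_\varepsilon(\delta)=1$, Theorem \ref{thm:fibres} shows that $g$ is such a lift.

By Lemma \ref{lemma:restriction}, $\pi$ is a group-like element of $H_\varepsilon^*$. The Nichols--Zoeller theorem \cite{nz}, applied to $H_\varepsilon$ and to its dual, gives $p_\varepsilon(g)^n=1$ and $\pi^n=\varepsilon$. The second equality implies that $\tau^n=\id$. Because $g^n$ is group-like, the first one and \eqref{eq:coinv} imply that $g^n\in A$, so $g^n$ is central. Finally $\tau(g)=g$, and \eqref{eq:radford} yields
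\[
\Ss^{4n}(h)=g^n\tau^n(h)g^{-n}=h. \qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Classical cases}
If $\dim H<\infty$, then $d=0$, $[m]=\Lambda m$ and $\rho$ is the flip. So $g$ is the distinguished group-like element, and Theorem \ref{thm:modular} is Radford's theorem.

If $H$ is cocommutative, then \eqref{eq:rho} reduces to $\rho f=\fl\circ f$. The flip is then a morphism of modules, so $g=1$ by \eqref{eq:symbols}.

If $H=\Oc(G)$ in characteristic $0$, then $g=(\det\Ad)^{-1}$ by Lemma \ref{lemma:group}. In this case every unit satisfies \eqref{eq:radford}, so the modular element carries more information than the automorphism $\gamma$.

\subsection{Hopf algebras with few group-like elements}
If all the group-like elements of $H$ are central, then $\gamma=\id$ and $\Ss^4=\tau$, whatever other units $H$ may have.

For instance, let $H=\Oc_\epsilon(G)$ be the quantized function algebra at a root of unity considered in \cite[\S5.2]{ant}, with $G$ semisimple. Its only one-dimensional comodule is the trivial one, so $g=\delta=1$. By Theorem \ref{thm:fibres}, the Nakayama automorphism of $\alg(\varGamma)$ is the square of its antipode for every $\varGamma\le G$.

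\subsection{Quantum linear spaces}
Let $\ku$ be as in \S\ref{subsec:fibres}. Let $(q_{ij})_{1\le i,j\le\theta}$ be a matrix such that $q_{ii}$ has order $N_i>1$, $q_{ij}^{N_i}=1$ for all $i$ and $j$, and $q_{ij}q_{ji}=1$ for $i\ne j$. As in \cite[\S5.4]{ant}, let $H$ be generated by commuting group-like elements $h_i^{\pm1}$ and by elements $x_i$, with
\begin{align*}
h_ix_j&=q_{ij}x_jh_i, & x_ix_j&=q_{ij}x_jx_i\quad(i\ne j), & \Delta(x_i)&=x_i\ot1+h_i\ot x_i .
\end{align*}
The elements $h_i^{\pm N_i}$ and $x_i^{N_i}$ generate a central Hopf subalgebra $A$. The group $G$ is a product of $\theta$ copies of the affine group of the line, and $\delta=\prod_ih_i^{N_i}$.

Every fibre has the basis $h^rx^s$, with multi-indices satisfying $0\le r_i,s_i<N_i$. Put $z=x_1^{N_1-1}\cdots x_\theta^{N_\theta-1}$. We may take $\Lambda=\sum_rh^rz$. In \eqref{eq:fibres}, keep only the terms whose first factor is a multiple of some $h^rz$. They give
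\[
\sum_rh^rz\ot h^r\prod_ih_i^{N_i-1}=\sum_rh^rz\ot h^rg_\kappa .
\]
Hence $g_\kappa=\prod_ih_i^{N_i-1}$ for every $\kappa$, and Theorem \ref{thm:fibres} yields
\[
g=(h_1\cdots h_\theta)^{-1}.
\]
This element has infinite order, and it is not central when $\theta=1$.

\subsection{Two questions}
Our construction needs a one-dimensional $\Ext^d_H(\ku,H)$, and our description through $H^\circ$ needs a central Hopf subalgebra. We do not know whether these hypotheses can be removed.

\begin{question}
Does every Noetherian Hopf algebra have a character $\pi$ and a group-like element $g$ satisfying \eqref{eq:radford}?
\end{question}

A positive answer would make every Noetherian Hopf algebra locally affine, by the proof of Corollary \ref{coro:affine}. A negative one would give, by Theorem \ref{thm:main}, a Noetherian Hopf algebra that is not AS-Gorenstein.

\begin{question}
Can the modular element of an arbitrary affine Noetherian PI Hopf algebra be described by integrals on a Hopf subalgebra of its finite dual?
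\end{question}

\begin{thebibliography}{99}

\bibitem{ant} N. Andruskiewitsch, S. Natale and B. Torrecillas. \emph{A class of finite-by-cocommutative Hopf algebras}. Preprint, arXiv (March 2023).

\bibitem{bbt} M. Beattie, D. Bulacu and B. Torrecillas. \emph{Radford's $S^4$ formula for co-Frobenius Hopf algebras}. J. Algebra \textbf{307}, 330--342 (2007).

\bibitem{bichon} J. Bichon. \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}. Compos. Math. \textbf{149}, 658--678 (2013).

\bibitem{brown} K. A. Brown. \emph{Noetherian Hopf algebras}. Turkish J. Math. \textbf{31}, suppl., 7--23 (2007).

\bibitem{brown-report} K. A. Brown. \emph{Report on AS-Gorenstein Hopf algebras}. \texttt{arXiv:2605.00774} (2026).

\bibitem{bz} K. A. Brown and J. J. Zhang. \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}. J. Algebra \textbf{320}, 1814--1850 (2008).

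\bibitem{eno} P. Etingof, D. Nikshych and V. Ostrik. \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}. Int. Math. Res. Not. \textbf{2004}, no. 54, 2915--2933.

\bibitem{gk} V. Ginzburg and S. Kumar. \emph{Cohomology of quantum groups at roots of unity}. Duke Math. J. \textbf{69}, 179--198 (1993).

\bibitem{gz} K. R. Goodearl and J. J. Zhang. \emph{Non-affine Hopf algebra domains of Gelfand--Kirillov dimension two}. Glasg. Math. J. \textbf{59}, 563--593 (2017).

\bibitem{hkrs} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser. \emph{Stable anti-Yetter--Drinfeld modules}. C. R. Math. Acad. Sci. Paris \textbf{338}, 587--590 (2004).

\bibitem{htwz} H. Huang, X. Tang, X. Wang and J. J. Zhang. \emph{When are noetherian Hopf algebras affine?} \texttt{arXiv:2611.41147} (2026).

\bibitem{jz} H. Jia and Y. Zhang. \emph{A Noetherian Hopf algebra is affine iff its Hopf coradical is affine}. \texttt{arXiv:2606.01646} (2026).

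\bibitem{lwz} D.-M. Lu, Q.-S. Wu and J. J. Zhang. \emph{Homological integral of Hopf algebras}. Trans. Amer. Math. Soc. \textbf{359}, 4945--4975 (2007).

\bibitem{lowy} J. L\"u, S.-Q. Oh, X. Wang and X. Yu. \emph{A note on the bijectivity of the antipode of a Hopf algebra and its applications}. Proc. Amer. Math. Soc. \textbf{146}, 4619--4631 (2018).

\bibitem{nz} W. D. Nichols and M. B. Zoeller. \emph{A Hopf algebra freeness theorem}. Amer. J. Math. \textbf{111}, 381--385 (1989).

\bibitem{radford} D. E. Radford. \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}. Amer. J. Math. \textbf{98}, 333--355 (1976).

\bibitem{rad-book} D. E. Radford. \emph{Hopf algebras}. Series on Knots and Everything \textbf{49}, World Scientific (2012).

\bibitem{schneider} H.-J. Schneider. \emph{Some remarks on exact sequences of quantum groups}. Comm. Algebra \textbf{21}, 3337--3358 (1993).

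\bibitem{sciandra} A. Sciandra. \emph{A noetherian Hopf algebra has bijective antipode}. \texttt{arXiv:2610.15473} (2026).

\bibitem{wz} Q.-S. Wu and J. J. Zhang. \emph{Noetherian PI Hopf algebras are Gorenstein}. Trans. Amer. Math. Soc. \textbf{355}, 1043--1066 (2003).

\end{thebibliography}
\end{document}
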